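\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Macdonald indices and refined characters]{Macdonald indices and refined characters of the vertex algebras $\cB^{(p)}$ and $\cR^{(p)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

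\begin{abstract}
The vertex algebras $\cB^{(p)}$ and $\cR^{(p)}$ are the chiral algebras of the Argyres--Douglas theories of types $(A_1,A_{2p-3})$ and $(A_1,D_{2p})$. We prove Song's conjecture for both families and all $p\ge2$: their refined characters equal the series proposed by Buican and Nishinaka for the Macdonald index. We also show that Song's filtration is induced by a free field realization, and that its associated graded algebra is a domain with an explicit finite differential presentation.
\end{abstract}

\maketitle

\section*{Introduction}

The correspondence of \cite{BLLPRR} attaches a vertex algebra $\cV$ to a four-dimensional $\mathcal N=2$ superconformal field theory, in such a way that the character of $\cV$ is the Schur index of the theory. The Schur index is the value at $t=q$ of a series in $q$ and $t$ called the Macdonald index. The extra variable does not come from a grading of $\cV$, and it is a basic problem to recover it from the vertex algebra. Song \cite{So} conjectured that it comes from a filtration. One gives each generator a weight, with the conformal vector counted as a generator of weight one, and filters $\cV$ by the total weight of a monomial. The Hilbert series of the associated graded space, called the refined character, should then be the Macdonald index. Beem, Meneghelli and Rastelli \cite{BMR} proposed that the correct filtration can also be read off from a suitable free field realization.

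For the Virasoro minimal models of type $(2,2n+3)$ the refined character can be obtained from the bases of Feigin and Frenkel \cite{FF}. In other examples the conjecture has been tested in low degrees (see \cite{So}, \cite{WZ}, \cite{BMR}). A related approach, through arc spaces, is developed in \cite{ABBST}, \cite{KLS}, and the classical freeness of $\mathfrak{sl}_2$ at boundary admissible levels is treated in \cite{AD}. The difficulty in general is that a relation in $\cV$ can move a vector to a lower step of the filtration, so that one has to control the leading terms of all relations.

In this paper we settle the conjecture for the two families whose Macdonald indices were written down by Buican and Nishinaka \cite{BN} as sums over Macdonald polynomials of type $A_1$. These are the theories $(A_1,A_{2p-3})$ and $(A_1,D_{2p})$. By \cite{ACGY} their vertex algebras are the algebras $\cB^{(p)}$ of \cite{CRW} and $\cR^{(p)}$ of \cite{Ad}, which are simple $W$-algebras of subregular and hook type at boundary admissible levels. We prove that the refined characters are the series of \cite{BN}, that Song's filtration agrees with the free field filtration, and that the associated graded algebra is defined by finitely many explicit differential relations. We know of no earlier proof of these statements for general $p$. The assertion that the series of \cite{BN} are indices of four-dimensional theories belongs to physics, and it is neither used nor proved here.

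The leading terms of the generators of $\cV$ generate a differential subalgebra $A_s$ of a differential polynomial ring $A$, where $s$ is $p-2$ or $p-1$. Since the ordinary character of $\cV$ is known, everything follows once we have the Hilbert series of $A_s$. In Section 3 we filter by the number of charged generators and bound the successive quotients by modules with simple defining relations. In Section 4 we compute the duals of these modules as spaces of symmetric polynomials, by the method of Feigin and Stoyanovsky \cite{FS}. When $s=0$ we have $A_0=A$, and a classical theta function identity forces all the bounds to be sharp. A Hilbert series identity is used in the same way in \cite{BBCKL} to identify the quotients of a filtration. In Section 5 we show that the quotients for general $s$ embed in those for $s=0$, and Section 6 returns to the vertex algebras.

\section{Preliminaries}

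\subsection{}
All vector spaces are over $\C$. We write $(\zeta)_n=\prod_{0\le i<n}(1-\zeta q^i)$ for $0\le n\le\infty$. Our spaces are graded by monomials in $q,t^{1/2},x,y$ and have finite-dimensional graded pieces. The Hilbert series of $M$ is denoted by $\HH(M)$, and inequalities between series are coefficientwise. The restricted dual $M^*$ is graded so that $\HH(M^*)=\HH(M)$.

A differential algebra is a commutative algebra with a derivation $f\mapsto f'$, and in the graded case the derivation has degree $q$. The differential polynomial ring on $f_1,\dots,f_k$ is written $\C\{f_1,\dots,f_k\}$. We set $f(z)=\sum_{m\ge0}f^{(m)}z^m/m!$, so that $(fg)(z)=f(z)g(z)$.

\subsection{}\label{series}
Fix $r\in\{1,2\}$ and an integer $s\ge0$, and set
\[p=s+3-r.\]
Define the Rogers polynomials $C_n(y)$, which are the Macdonald polynomials of type $A_1$ up to scalars, by
\begin{equation}\label{rogers}
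\sum_{n\ge0}C_n(y)\zeta^n=\frac{(ty\zeta)_\infty(ty^{-1}\zeta)_\infty}{(y\zeta)_\infty(y^{-1}\zeta)_\infty}.
\end{equation}
Put
\[
\psi_n=1\quad (r=1),\qquad\qquad
\psi_n=\frac{(q)_n\,(t^2q^n)_\infty\,C_n(y)}{(t)_\infty(ty^2)_\infty(ty^{-2})_\infty}\quad(r=2),
\]
and
\begin{equation}\label{index}
\cI^s=\sum_{a,b\ge0}\cI^s_{a,b},\qquad
\cI^s_{a,b}=x^{a-b}\,t^{(s+1)(a+b)/2}\,q^{pab}\,
\frac{(1-tq^{a+b})\,\psi_{a+b}}{(q)_a(q)_b(tq^a)_\infty(tq^b)_\infty}.
\end{equation}
This is the series given in \cite[(1.2)--(1.7)]{BN} for $(A_1,A_{2p-3})$ if $r=1$, and for $(A_1,D_{2p})$ if $r=2$. To compare them, put $\lambda=a+b$ and $m=a$ there, and use $C_n(t^{1/2})=t^{-n/2}(t^2)_n/(q)_n$.

At $t=q$ the polynomial $C_n(y)$ becomes $\chi_n(y)=y^n+y^{n-2}+\dots+y^{-n}$, and so
\begin{equation}\label{schur}
\cI^s_{a,b}\big|_{t=q}=\frac{x^{a-b}q^{(s+1)(a+b)/2+pab}}{(q)_\infty^2}\cdot
\begin{cases}1-q^{a+b+1},&r=1,\\[1mm]
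\chi_{a+b}(y)/\big((qy^2)_\infty(qy^{-2})_\infty\big),&r=2.\end{cases}
\end{equation}

\subsection{}
Whenever vertex algebras are discussed we assume that $p\ge2$. Consider the two-dimensional space with basis $\phi,\nu$ and form $\langle\phi,\phi\rangle=\langle\nu,\nu\rangle=0$, $\langle\phi,\nu\rangle=1$. Let $M(1)$ be its Heisenberg vertex algebra and let $\Pi_1=M(1)\otimes\C[\Z\phi]$ be the extension along $\Z\phi$. Let $\Pi_2$ be the tensor product of $\Pi_1$ with the Weyl vertex algebra on $\beta,\gamma$, where $\beta(z)\gamma(w)\sim(z-w)^{-1}$. The vectors
\[\alpha=\tfrac12(\phi+p\nu),\qquad\eta=\tfrac12(\phi-p\nu)\]
are orthogonal, of norms $p/2$ and $-p/2$. Define elements of $\Pi_r$ by
\[
J=-\tfrac2p\,\eta,\qquad
T={:}\phi\nu{:}-\tfrac{s+1}{p}\,\partial\alpha+\delta_{r,2}\,{:}\beta\partial\gamma{:}.
\]
Then $T$ is a conformal vector, whose grading operator we denote by $L_0$. The vector $e^{k\phi}$ has conformal weight $k(s+1)/2$ and $J_0$-eigenvalue $k$, while $\beta$ and $\gamma$ have weights $1$ and $0$. Finally, define operators $\Sigma_j$ by
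\[\sum_{j\ge0}\Sigma_jz^j=\exp\Big(-2\sum_{i\ge1}\alpha_{-i}z^i/i\Big).\]

\subsection{}\label{gens}
Let $\cV=\cB^{(p)}$ if $r=1$ and $\cV=\cR^{(p)}$ if $r=2$. We use the realization of $\cV$ as a subalgebra of $\Pi_r$ given in \cite[\S\S1--3]{ACGY}. In the notation of that paper, $\eta$ is $p\varphi/2$, and $\alpha$ is $-\gamma/2$ if $r=1$ and $p\delta/2$ if $r=2$.

The algebra $\cB^{(p)}$ contains $J$, its conformal vector $T$, and
\[\mathsf G_1=e^\phi,\qquad \mathsf H_1=\Sigma_{p-1}e^{-\phi}.\]
The algebra $\cR^{(p)}$ contains $J$, its conformal vector $T$, the $\mathfrak{sl}_2$-currents
\[
\mathsf e=\beta,\qquad \mathsf h=-2\,{:}\gamma\beta{:}+\tfrac2p\alpha,\qquad
\mathsf f=-{:}\gamma^2\beta{:}+(\tfrac1p-2)\partial\gamma+\tfrac2p\,{:}\gamma\alpha{:},
\]
which commute with $J$, and the four vectors
\[
\mathsf G_1=e^\phi,\qquad \mathsf G_2=\mathsf f_0\mathsf G_1,\qquad
\mathsf H_2=\sum_{i=0}^{p-1}\beta_{(-1-i)}\Sigma_{p-1-i}e^{-\phi},\qquad \mathsf H_1=-\mathsf f_0\mathsf H_2.
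\]
Up to a nonzero scalar, $\mathsf H_r$ is the image of $e^{\alpha-\eta}$ under the screening operator $Q$ of \cite{ACGY}, which is the zero mode of $e^{-2\alpha}$ if $r=1$ and of $\beta e^{-2\alpha}$ if $r=2$. We call the vectors just listed, including $T$, the \emph{generators} of $\cV$.

\subsection{}\label{char}
Set $\ch\cV=\tr_\cV q^{L_0}x^{J_0}y^{\mathsf h_0}$, where $\mathsf h_0=0$ if $r=1$. The following decompositions are in \cite[Theorem 1, \S1.2 and \S3.1]{ACGY}.

\begin{prop}
We have $\cV\cong\bigoplus_{a,b\ge0}\mathcal L_{a+b}\otimes\pi_{a-b}$, where $\pi_k$ is the Fock module for $J$ of charge $k$ and lowest weight $-pk^2/4$. If $r=1$, then $\mathcal L_n$ is the simple Virasoro module of central charge $1-6(p-1)^2/p$ and lowest weight $\Delta_n=pn^2/4+(p-1)n/2$. If $r=2$, then $\mathcal L_n$ is the simple $\widehat{\mathfrak{sl}}_2$-module of level $-2+1/p$ whose top space has dimension $n+1$.\qed
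\end{prop}

In the first case $\mathcal L_n$ has the well-known character $q^{\Delta_n}(1-q^{n+1})/(q)_\infty$. In the second it is a quotient of the induced module, whose character is $q^{pn(n+2)/4}\chi_n(y)/((q)_\infty(qy^2)_\infty(qy^{-2})_\infty)$. Comparing with \eqref{schur} we get the only consequence that we need,
\begin{equation}\label{charbound}
\ch\cV\le\cI^s\big|_{t=q}.
\end{equation}

\section{The main result}

\subsection{}
Give weight $1$ to the generators $T,J,\mathsf e,\mathsf h,\mathsf f$ and weight $(s+1)/2$ to the $\mathsf G_i$ and $\mathsf H_i$. For $T$ and the currents this is the rule of \cite{So}. For $\mathsf G_i$ and $\mathsf H_i$ it is the $R$-charge of the corresponding Higgs branch operator \cite[\S4.1]{BN}. For $d\in\frac12\Z$ let $\cV_{\le d}$ be the span of the vectors
\[a^1_{(n_1)}\cdots a^k_{(n_k)}\mathbf 1,\]
where $a^1,\dots,a^k$ are generators of total weight at most $d$. This is Song's filtration. (The proof in Section \ref{deduction} shows that we get the same spaces from ordered monomials in creation modes.) A vector of $\cV_{\le d}/\cV_{\le d-1/2}$ is given the degree
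\begin{equation}\label{degree}
q^{L_0-d}\,t^{d}\,x^{J_0}\,y^{\mathsf h_0},
\end{equation}
and the \emph{refined character} of $\cV$ is the Hilbert series of the associated graded space.

\subsection{}
The algebra $\Pi_r$ has a basis of monomials in the creation modes of $\phi,\nu,\beta,\gamma$ applied to the vectors $e^{k\phi}$. To such a monomial we attach the number
\[\#\{\text{modes of }\nu\}+\#\{\text{modes of }\beta\}+k(s+1)/2,\]
and we let $F_d$ be the span of the monomials for which this number is at most $d$. This is a free field filtration of the kind considered in \cite{BMR}.

In Wick's theorem every contraction uses up a $\nu$ or a $\beta$. Hence $(F_d)_{(n)}F_{d'}$ lies in $F_{d+d'}$ for all $n$, and in $F_{d+d'-1}$ for $n\ge0$. The normally ordered product and $\partial$ therefore make $\gr\Pi_r$ a differential algebra, which we grade by \eqref{degree}. If $g$ is the symbol of $e^\phi$, then the symbol of $\phi$ is $g'/g$, and
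\[\gr\Pi_1=\C\{\nu,g\}[g^{-1}],\qquad\gr\Pi_2=\C\{\nu,g,\beta,\gamma\}[g^{-1}].\]

\subsection{}\label{basic}
Suppose given, in some differential algebra, an $r\times r$ matrix $X$, a scalar $\tau$, a column vector $G$ and a row vector $H$, both of length $r$. Put $c=\tr X$, and let $D$ be the differential subalgebra generated by $\tau$ and the entries of $X$. We consider three conditions:
\begin{enumerate}
\item[(R1)] $XG=cG$, $\ HX=cH$, and $\det X=0$ if $r=2$;
\item[(R2)] $XG'=\tau G$, $\ H'X=((s+1)c'-\tau)H$;
\item[(R3)] the entries of the matrices $G^{(i)}H$, $0\le i\le s$, and the scalar $HG^{(s+1)}$ lie in $D$.
\end{enumerate}

\begin{lem}
Assume \textup{(R1)--(R3)} and let $j\ge0$. Then $D$ contains the entries of $c^jG^{(i)}H$ for $0\le i\le s+j$, and the scalar $c^jHG^{(s+j+1)}$.
\end{lem}

\begin{proof}
Differentiating (R1) and using (R2) gives
\begin{equation}\label{ode}
cG'=(X'+\tau-c')G,\qquad HX'=cH'+(\tau-sc')H.
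\end{equation}
Differentiating the first equation $m$ times we get
\begin{equation}\label{odem}
cG^{(m+1)}=(X'+\tau-(m+1)c')G^{(m)}+\sum_{l<m}\Theta_{m,l}G^{(l)},
\end{equation}
where the $\Theta_{m,l}$ are matrices over $D$. The first assertion follows from \eqref{odem} by induction on $j$.

Put $\theta_j=c^jHG^{(s+j+1)}$, so that $\theta_0\in D$. Let $j\ge1$, put $m=s+j$, and assume that $\theta_{j-1}=c^{j-1}HG^{(m)}$ lies in $D$. Multiply \eqref{odem} on the left by $c^{j-1}H$. By the first assertion and \eqref{ode},
\[\theta_j\equiv c^{j-1}HX'G^{(m)}\equiv c^jH'G^{(m)}\pmod D.\]
On the other hand $(c\,\theta_{j-1})'=jc'\theta_{j-1}+c^jH'G^{(m)}+\theta_j$. Hence $2\theta_j\in D$.
\end{proof}

\subsection{}\label{Ps}
Let $A$ be the differential polynomial ring on the entries of a column vector $G$ and a row vector $K$ of length $r$. In $A$ put
\begin{equation}\label{subst}
X=GK,\qquad c=KG,\qquad\tau=KG',\qquad H=c^sK,
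\end{equation}
and let $A_s$ be the differential subalgebra generated by $\tau$ and the entries of $X,G,H$. Conditions (R1) and (R2) are immediate. Condition (R3) is clear for $s=0$, and for general $s$ it follows by applying Lemma \ref{basic} to the case $s=0$.

Let $\cS$ be the differential polynomial ring on symbols $\tau,X_{ij}$, and let $\cF=\cS\{G_i,H_i\}$. Put $y_1=1$ if $r=1$, and $(y_1,y_2)=(y,y^{-1})$ if $r=2$. We grade $\cF$ by
\[
\deg X_{ij}=t\,y_iy_j^{-1},\quad\deg\tau=qt,\quad
\deg G_i=t^{(s+1)/2}xy_i,\quad\deg H_i=t^{(s+1)/2}x^{-1}y_i^{-1}.
\]
The map $\cF\to A$ is graded if we set $\deg K_i=t^{-s}\deg H_i$. For each element of $A$ listed in (R3), choose a homogeneous element of $\cS$ which maps to it. Let $P_s$ be the quotient of $\cF$ by the differential ideal generated by (R1), (R2) and these finitely many equations. By construction there is a graded surjection $P_s\to A_s$.

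For $s=0$ we choose the equations $GH=X$ and $HG'=\tau$. Then $P_0$ is generated by $G$ and $H$, and so $P_0\cong A_0=A$.

\subsection{}\label{main}
We can now state our theorem. Part (i) is the conjecture of \cite{So} for the indices of \cite{BN}.

\begin{thm}
Let $p\ge2$ and let $\cV$ be $\cB^{(p)}$ or $\cR^{(p)}$.
\begin{enumerate}
\item[(i)] The refined character of $\cV$ is the series $\cI^s$ of \eqref{index}.
\item[(ii)] For all $d$ we have $\cV_{\le d}=\cV\cap F_d$.
\item[(iii)] The associated graded algebra of $\cV$ is isomorphic to $P_s$ and to $A_s$. In particular it is a domain, and it is finitely presented as a differential algebra.
\end{enumerate}
\end{thm}

\begin{rem}
For $\cB^{(p)}$ the generators of $P_s$ are $c,\tau,G,H$. The relations are
\[cG'=\tau G,\qquad cH'=((p-1)c'-\tau)H,\]
together with $p$ equations $GH=c^{p-1}$, $G'H=c^{p-2}\tau,\dots$, which express $G^{(i)}H$ through $c$ and $\tau$ for $i<p$. The part of $q$-degree zero is the coordinate ring of the Higgs branch $GH=c^{p-1}$.
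\end{rem}

\subsection{}\label{comm}
The theorem rests on two propositions. The first concerns only commutative algebras, and its proof occupies Sections 3--5.

\begin{prop}
For $r\in\{1,2\}$ and all $s\ge0$, the map $P_s\to A_s$ is an isomorphism and $\HH(A_s)=\cI^s$.
\end{prop}

\subsection{}\label{symbols}
The second is a short computation, carried out in Section 6.

\begin{prop}
There is an embedding of graded differential algebras $A\to\gr\Pi_r$ under which $A_s$ becomes the differential subalgebra generated by the symbols of the generators of $\cV$. A generator of weight $d$ lies in $F_d$ and not in $F_{d-1/2}$.
\end{prop}

\subsection{}\label{deduction}
Let us deduce Theorem \ref{main}. Write $\gr^F\cV\subset\gr\Pi_r$ for the graded algebra of the filtration $\cV\cap F_d$. Proposition \ref{symbols} gives $A_s\subset\gr^F\cV$. By Proposition \ref{comm} and \eqref{charbound},
\[
\cI^s\big|_{t=q}=\HH(A_s)\big|_{t=q}\le\HH(\gr^F\cV)\big|_{t=q}=\ch\cV\le\cI^s\big|_{t=q}.
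\]
Hence $\gr^F\cV=A_s$. It follows that a vector of $\cV\cap F_d$ is congruent, modulo $\cV\cap F_{d-1/2}$, to a combination of monomials of total weight $d$ in creation modes of the generators. These monomials can be taken in any prescribed order. The eigenspaces of $L_0$ on $\cV$ are finite-dimensional, so induction on $d$ in each of them gives $\cV\cap F_d\subset\cV_{\le d}$. The opposite inclusion holds because $(F_d)_{(n)}F_{d'}\subset F_{d+d'}$. This proves (ii), and then (i) and (iii) follow from Proposition \ref{comm}.

\section{A filtration of $P_s$}

\subsection{}
Let $\cF_{a,b}\subset\cF$ be the $\cS$-submodule of elements which are homogeneous of degree $a$ in the $G_i^{(m)}$ and of degree $b$ in the $H_i^{(m)}$. Let $P_{a,b}$ be the image in $P_s$ of $\sum_{i\ge0}\cF_{a-i,b-i}$, where spaces with a negative index are zero, and set
\[M^s_{a,b}=P_{a,b}/P_{a-1,b-1}.\]
The spaces $P_{a,b}$ with $a-b=k$ form an exhaustive filtration of the part of $P_s$ of $x$-degree $k$. Therefore
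\begin{equation}\label{sumM}
\HH(P_s)=\sum_{a,b\ge0}\HH(M^s_{a,b}).
\end{equation}

\subsection{}\label{N}
Let $Y=X-c/r$ be the traceless part of $X$; it is zero if $r=1$. We define a further grading of $\cF$, the \emph{height}, which is preserved by the derivation. The element $\tau$ has height $2$, the entries of $Y$ have height $1$, and $c,G_i,H_i$ have height $0$. As a quotient of $\cF_{a,b}$, the space $M^s_{a,b}$ has an increasing filtration by height, and $\gr M^s_{a,b}$ denotes the associated graded space.

Let $N^s=\bigoplus_{a,b}N^s_{a,b}$ be the quotient of $\cF=\bigoplus_{a,b}\cF_{a,b}$ by the differential ideal generated by the entries of
\begin{enumerate}
\item[(N1)] $\tau G$ and $\tau H$;
\item[(N2)] $YG$, $\ HY$ and $\det Y$;
\item[(N3)] $c^jG^{(i)}H$ and $c^jHG^{(s+j+1)}$, for $j\ge0$ and $0\le i\le s+j$.
\end{enumerate}

\begin{lem}
The identity map of $\cF_{a,b}$ induces a surjection $N^s_{a,b}\to\gr M^s_{a,b}$. The substitution $H\mapsto c^sH$ induces the vertical maps of a commutative square
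\begin{equation}\label{square}
\begin{array}{ccc}
N^s_{a,b}&\longrightarrow&\gr M^s_{a,b}\\[1mm]
\big\downarrow&&\big\downarrow\\[1mm]
N^0_{a,b}&\longrightarrow&\gr M^0_{a,b}.
\end{array}
\end{equation}
\end{lem}

\begin{proof}
Up to sign, the elements (N1) and (N2) are the components of greatest height of the relations (R2) and (R1). By Lemma \ref{basic}, the elements (N3) and their derivatives map into the image of $\cS$ in $P_s$. Their multiples in $\cF_{a,b}$ therefore map into $P_{a-1,b-1}$. This gives the surjection.

The substitution preserves $\cF_{a,b}$ and the height. It induces the map $P_s\to A=P_0$ of Section \ref{Ps}, and it carries the defining ideal of $N^s$ into that of $N^0$. This gives the square.
\end{proof}

\section{The dual spaces}

In this section we fix $a,b$, put $n=a+b$, and determine $(N^s_{a,b})^*$.

\subsection{}\label{dual}
Let $\Lambda=\C[u_1,\dots,u_a,v_1,\dots,v_b]$, where each variable has degree $q$. We also denote the variables, in this order, by $w_1,\dots,w_n$. Put
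\begin{gather*}
W=S_a\times S_b,\qquad \rho=\prod_{i,l}(v_l-u_i),\qquad U=\prod_i(z-u_i),\qquad V=\prod_l(z-v_l),\\
E=(\C^r)^{\otimes a}\otimes((\C^r)^*)^{\otimes b}.
\end{gather*}
Given $\xi\in\cF_{a,b}^*$, define a map $\Phi:\cS\to\Lambda\otimes E$ by
\[\Phi(f)=\xi\big(f\cdot G(u_1)\otimes\dots\otimes G(u_a)\otimes H(v_1)\otimes\dots\otimes H(v_b)\big).\]
This identifies $\cF_{a,b}^*$ with $(\cS^*\otimes\Lambda\otimes E)^W$, where $W$ permutes the variables and the factors of $E$ simultaneously. If $E$ carries the $y$-degrees, the identification is graded up to the factor $x^{a-b}t^{(s+1)n/2}$.

The ring $\cS$ acts on $\cS^*$ by transposition, and each element of $\cS^*$ is killed by all elements of large $q$-degree. Thus $f(w_i)$ acts on $\cS^*\otimes\Lambda\otimes E$ for every $f\in\cS$. Let $\kappa_{il}$ be the contraction of the factors of $E$ attached to $u_i$ and $v_l$. By definition of $N^s$, the space $(N^s_{a,b})^*$ consists of the $W$-invariant $\Phi$ such that:
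\begin{enumerate}
\item[(D1)] $\tau(w_i)\Phi=0$ for all $i$;
\item[(D2)] $\Phi$ is killed by the coefficients of $\det Y(z)$ and, for all $i$, by the matrix $Y(w_i)$ applied to the $i$th factor of $E$;
\item[(D3)] for all $i,l$ and all $j\ge0$, the element $c(v_l)^j\Phi$ is divisible by $(u_i-v_l)^{s+j+1}$, and $c(v_l)^j\kappa_{il}\Phi$ is divisible by $(u_i-v_l)^{s+j+2}$.
\end{enumerate}

We have $\cS=\C\{c\}\otimes\C\{\tau\}\otimes\cS_Y$, where $\cS_Y$ is generated by the entries of $Y$. We identify
\[\C\{c\}^*\otimes\Lambda=\Sym_\Lambda(\Lambda[z]),\]
the symmetric algebra of the free $\Lambda$-module $\Lambda[z]$, in such a way that $c(w_i)$ acts as the $\Lambda$-linear derivation which sends $f(z)\in\Lambda[z]$ to the scalar $f(w_i)$. The generator $z^m$ then has degree $tq^m$. We treat $\C\{\tau\}^*$ in the same way, and there $z^m$ has degree $tq^{m+1}$.

\subsection{}\label{lattice}
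Conditions (D1) and (D3) are solved by two ideals of $\Lambda[z]$.

\begin{lem}
Let $B$ be a free $\Lambda$-module and let $\Phi\in\Sym_\Lambda(\Lambda[z])\otimes_\Lambda B$.
\begin{enumerate}
\item[(i)] The element $\Phi$ is killed by the derivations attached to $w_1,\dots,w_n$ if and only if it is a polynomial in the elements $z^mUV$, $m\ge0$, with coefficients in $B$.
\item[(ii)] The ideal $I=(U,V)$ is free over $\Lambda$, with basis
\begin{equation}\label{basis}
z^mU\quad(0\le m<b),\qquad z^mV\quad(m\ge0).
\end{equation}
There is a unique expansion $\Phi=\sum_\mu\mu\otimes\Phi_\mu$, where $\mu$ runs over the monomials in this basis and $\Phi_\mu\in B[\rho^{-1}]$.
\item[(iii)] Fix $\delta=u_i-v_l$ and $k\ge0$. Then $c(v_l)^j\Phi$ is divisible by $\delta^{k+j}$ for all $j\ge0$ if and only if every $\Phi_\mu$ has order at least $k$ along $\delta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
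(i) The elements $1,z,\dots,z^{n-1}$ and $z^mUV$ form a basis of $\Lambda[z]$, and the derivations kill the $z^mUV$. The Vandermonde determinant is nonzero, so their common kernel is that of the partial derivatives with respect to the first $n$ basis elements.

(ii) The elements \eqref{basis} span $I$, as one sees by dividing the coefficient of $U$ by $V$. They are independent because $U$ and $V$ are coprime over the fraction field of $\Lambda$. The resultant $\rho$ lies in $I$, so they form a basis of $\Lambda[\rho^{-1}][z]$.

(iii) Localize $\Lambda$ at the prime ideal $(\delta)$. The differences of the $v$'s become units, so evaluation at $v_1,\dots,v_b$ identifies $\Lambda_{(\delta)}[z]/(V)$ with $\Lambda_{(\delta)}^b$. The value $U(v_l)$ is $\delta$ times a unit, and the other values of $U$ are units. Hence $I$ localizes to $(\delta,z-v_l)$. In terms of the basis $\epsilon_m=(z-v_l)^m$ of $\Lambda[z]$, this module has basis $\delta\epsilon_0,\epsilon_1,\epsilon_2,\dots$, and $c(v_l)=\partial/\partial\epsilon_0$. Each of the two conditions now says that, for all $j$, the coefficient of $\epsilon_0^j$ in $\Phi$ is divisible by $\delta^{k+j}$.
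\end{proof}

\subsection{}\label{structure}
Let $Z$ be the polynomial ring over $\Lambda^W$ generated by the elements \eqref{basis} in the factor belonging to $c$, and by the elements $z^mUV$ in the factor belonging to $\tau$. Let $\cK$ be the space of $W$-invariant elements $\Psi\in\cS_Y^*\otimes\Lambda\otimes E$ which satisfy (D2) and for which each $\kappa_{il}\Psi$ is divisible by $u_i-v_l$. Neither $Z$ nor $\cK$ depends on $s$.

\begin{prop}
We have $(N^s_{a,b})^*=\rho^{s+1}\,Z\otimes_{\Lambda^W}\cK$. Consequently
\begin{equation}\label{HN}
\HH(N^s_{a,b})=x^{a-b}\,t^{(s+1)n/2}\,q^{(s+1)ab}\,\frac{1-tq^n}{(tq^a)_\infty(tq^b)_\infty}\;\HH(\cK).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lattice} with $k=s+1$, condition (D1) and the first half of (D3) hold exactly when
\[\Phi=\rho^{s+1}\sum_\mu\mu\otimes\Psi_\mu,\qquad\Psi_\mu\in\cS_Y^*\otimes\Lambda\otimes E,\]
where $\mu$ now runs over the monomials in the generators of $Z$. By part (iii) of the lemma with $k=s+2$, the second half of (D3) says that each $\kappa_{il}\Psi_\mu$ is divisible by $u_i-v_l$. The elements $\rho^{s+1}\mu$ are $W$-invariant and independent over $\Lambda$. Hence $\Phi$ is invariant and satisfies (D2) if and only if the same is true of every $\Psi_\mu$. This proves the first assertion.

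The generators of $Z$ have degrees $tq^{a+m}$ for $0\le m<b$, and $tq^{b+m}$, $tq^{n+1+m}$ for $m\ge0$. Formula \eqref{HN} follows, since
\[\frac1{(tq^a)_b\,(tq^b)_\infty\,(tq^{n+1})_\infty}=\frac{1-tq^n}{(tq^a)_\infty(tq^b)_\infty}.\qedhere\]
\end{proof}

\subsection{}\label{bound}
It remains to estimate $\cK$, and this is where the Macdonald polynomials appear.

\begin{lem}
We have $\HH(\cK)\le q^{(2-r)ab}\,\psi_n/((q)_a(q)_b)$, and hence $\HH(N^s_{a,b})\le\cI^s_{a,b}$.
\end{lem}

\begin{proof}
The second statement follows from the first and \eqref{HN}. If $r=1$ then $\cK=\rho\Lambda^W$ and the first statement is clear, so assume that $r=2$.

Identify the row vector $H$ with the column vector $\tilde H=(-H_2,H_1)^{\mathsf T}$. Then $HY=0$ is equivalent to $Y\tilde H=0$, and $HG=\det(G,\tilde H)$. So $E=(\C^2)^{\otimes n}$, condition (D2) is symmetric under $S_n$, and $\kappa_{il}$ is the projection onto $\bigwedge^2\C^2$ in two of the factors. Let $\tilde\cK$ be the set of $\Psi\in\cS_Y^*\otimes\Lambda\otimes E$ satisfying (D2) such that $\Psi-(i\,j)\Psi$ is divisible by $w_i-w_j$ for every transposition $(i\,j)\in S_n$. This is an $S_n$-stable $\Lambda$-module, and $\cK=\tilde\cK^W$.

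We claim that $\tilde\cK=\Lambda\cdot\tilde\cK^{S_n}$. Let $\Delta=\prod_{i<j}(w_i-w_j)$. It is classical that $\Lambda$ is free over $\Lambda^{S_n}$ and that the pairing $\Delta^{-1}\sum_\sigma\sgn(\sigma)\sigma(ff')$ on $\Lambda$ is perfect. If $\{f_k\}$ and $\{f^k\}$ are dual bases, then $\sum_kf_k\,\sigma(f^k)=\delta_{\sigma,1}\Delta$. For $\Psi\in\tilde\cK$ this gives
\[\Psi=\sum_kf_k\,\Delta^{-1}\Psi_k,\qquad\Psi_k=\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma(f^k\Psi).\]
Each $\Psi_k$ is an alternating element of $\tilde\cK$, and is therefore divisible by $\Delta$. The quotient is invariant and satisfies (D2), so it lies in $\tilde\cK^{S_n}$. This proves the claim. Averaging over $W$ we get $\cK=\Lambda^W\cdot\tilde\cK^{S_n}$, whence
\begin{equation}\label{descent}
\HH(\cK)\le\frac{(q)_n}{(q)_a(q)_b}\,\HH(\tilde\cK^{S_n}).
\end{equation}

As in Section \ref{dual}, the space $\tilde\cK^{S_n}$ is dual to the part of degree $n$ in $G$ of the quotient of $\cS_Y\{G_1,G_2\}$ by the differential ideal generated by
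\[Y_{12}G_2+Y_{11}G_1,\qquad Y_{21}G_1-Y_{11}G_2,\qquad Y_{12}Y_{21}+Y_{11}^2.\]
The Hilbert series can only increase if we keep just the terms of highest degree in $Y_{12},Y_{21}$, which are $Y_{12}G_2$, $Y_{21}G_1$ and $Y_{12}Y_{21}$. In the resulting algebra $Y_{11}$ is free. Leaving it aside, the dual of the part of degrees $i,j,k,l$ in $Y_{12},Y_{21},G_1,G_2$ consists of the polynomials which are symmetric in four sets of variables of these sizes and are divisible by three resultants, of degrees $il$, $jk$ and $ij$. Therefore
\[
\HH(\tilde\cK^{S_n})\le\frac1{(t)_\infty}\sum_{k+l=n}\frac{y^{k-l}}{(q)_k(q)_l}\sum_{i,j\ge0}\frac{(ty^2q^l)^i(ty^{-2}q^k)^j\,q^{ij}}{(q)_i(q)_j}.
\]
By the $q$-binomial theorem, $\sum_{i,j}\zeta_1^i\zeta_2^jq^{ij}/((q)_i(q)_j)=(\zeta_1\zeta_2)_\infty/((\zeta_1)_\infty(\zeta_2)_\infty)$. The right-hand side is thus
\[
\frac{(t^2q^n)_\infty}{(t)_\infty(ty^2)_\infty(ty^{-2})_\infty}\sum_{k+l=n}\frac{(ty^{-2})_k(ty^2)_l}{(q)_k(q)_l}\,y^{k-l}.
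\]
By the same theorem the last sum has the generating function \eqref{rogers}, so it equals $C_n(y)$. Hence $\HH(\tilde\cK^{S_n})\le\psi_n/(q)_n$, and \eqref{descent} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{comm}}

\subsection{}\label{theta}
We begin with $s=0$. The two identities below are classical. The first is the partial fraction expansion of the reciprocal of a theta function (see \cite{An}). The second is due to Kronecker and is a case of Ramanujan's ${}_1\psi_1$ summation (see \cite[Chapter 5]{GR}). For $|q|<|\zeta|,|\zeta_1|,|\zeta_2|<1$,
\begin{align}
\frac{(q)_\infty^2}{(\zeta)_\infty(q/\zeta)_\infty}&=\sum_{m\in\Z}\frac{(-1)^mq^{m(m+1)/2}}{1-\zeta q^m},\label{id1}\\
\frac{(q)_\infty^2(\zeta_1\zeta_2)_\infty(q/\zeta_1\zeta_2)_\infty}{(\zeta_1)_\infty(q/\zeta_1)_\infty(\zeta_2)_\infty(q/\zeta_2)_\infty}
&=\Big(\sum_{a,b\ge0}-\sum_{a,b<0}\Big)q^{ab}\zeta_1^a\zeta_2^b.\label{id2}
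\end{align}

\begin{lem}
The series $\HH(P_0)$ and $\cI^0$ agree at $t=q$.
\end{lem}

\begin{proof}
Since $P_0=A$, we have $\HH(P_0)^{-1}=\prod_{i=1}^r(t^{1/2}xy_i)_\infty(t^{1/2}x^{-1}y_i^{-1})_\infty$.

Let $r=1$, so that $p=2$, and take $\zeta=q^{1/2}x$ in \eqref{id1}. For $k\ge0$ the coefficient of $x^k$ on the right is $q^{k/2}\sum_{m\ge0}(-1)^mq^{m(m+1)/2+mk}$. If $a=b+k$, the terms $m=2b$ and $m=2b+1$ add up to $q^{(a+b)/2+2ab}(1-q^{a+b+1})$, in agreement with \eqref{schur}. The case $k<0$ follows from the symmetry $x\mapsto x^{-1}$.

Let $r=2$, so that $p=1$, and take $\zeta_1=q^{1/2}xy$, $\zeta_2=q^{1/2}x^{-1}y$ in \eqref{id2}. The left-hand side is $(1-y^{-2})(q)_\infty^2(qy^2)_\infty(qy^{-2})_\infty\,\HH(P_0)|_{t=q}$. After replacing $(a,b)$ by $(-1-b,-1-a)$ in the second sum, the right-hand side becomes
\[\sum_{a,b\ge0}x^{a-b}q^{(a+b)/2+ab}\big(y^{a+b}-y^{-a-b-2}\big).\]
Dividing by $1-y^{-2}$ we again recover \eqref{schur}.
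\end{proof}

\subsection{}\label{sharp}
By \eqref{sumM} and Lemmas \ref{N} and \ref{bound},
\[\HH(P_0)=\sum_{a,b}\HH(\gr M^0_{a,b})\le\sum_{a,b}\HH(N^0_{a,b})\le\sum_{a,b}\cI^0_{a,b},\]
and both inequalities hold term by term. A series with nonnegative coefficients which vanishes at $t=q$ is zero. By Lemma \ref{theta} all these inequalities are therefore equalities. In particular the bound for $\HH(\cK)$ in Lemma \ref{bound} is attained. Since $\cK$ does not depend on $s$, formula \eqref{HN} gives the second half of the following statement.

\begin{prop}
The map $N^0_{a,b}\to\gr M^0_{a,b}$ is an isomorphism, and $\HH(N^s_{a,b})=\cI^s_{a,b}$ for all $s\ge0$.\qed
\end{prop}

\subsection{}\label{inj}
The next lemma lets us pass from $s=0$ to arbitrary $s$.

\begin{lem}
The map $N^s_{a,b}\to N^0_{a,b}$ in \eqref{square} is injective.
\end{lem}

\begin{proof}
The substitution replaces $H(v_l)$ by $c(v_l)^sH(v_l)$. By Proposition \ref{structure} its transpose is the map
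\[\prod_{l=1}^bc(v_l)^s:\ \rho\,Z\otimes_{\Lambda^W}\cK\longrightarrow\rho^{s+1}Z\otimes_{\Lambda^W}\cK,\]
and we have to show that this is onto. We may assume that $b>0$. Let $\partial_m$, $0\le m<b$, be the partial derivative of $Z$ with respect to the generator $z^mU$. The derivation $c(v_l)$ kills the generators $z^mV$, so it equals $U(v_l)\sum_mv_l^m\partial_m$. As $\prod_lU(v_l)=\rho$, we obtain
\[\prod_{l=1}^bc(v_l)=\rho\,\mathsf D,\qquad\mathsf D=\prod_{l=1}^b\Big(\sum_{m=0}^{b-1}v_l^m\partial_m\Big).\]
The operator $\mathsf D$ is a homogeneous $\Lambda^W$-linear endomorphism of $Z$. Modulo the elements of positive degree in $\Lambda^W$ it becomes $\partial_0^b$, which is surjective. By the graded Nakayama lemma $\mathsf D$ is surjective, and hence so is $\mathsf D^s\otimes1$.
\end{proof}

\subsection{}
By Lemma \ref{inj} and Proposition \ref{sharp}, the diagonal of the square \eqref{square} is injective. The top arrow is surjective, so it is an isomorphism, and the right-hand arrow is injective.

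Both filtrations of Section 3 are exhaustive and bounded below. It follows first that $M^s_{a,b}\to M^0_{a,b}$ is injective for all $a,b$, and then that $P_s\to P_0=A$ is injective. Thus $P_s\cong A_s$. Finally, by \eqref{sumM} and Proposition \ref{sharp},
\[\HH(A_s)=\sum_{a,b}\HH(M^s_{a,b})=\sum_{a,b}\HH(N^s_{a,b})=\cI^s.\]
This completes the proof of Proposition \ref{comm}.

\section{Proof of Proposition \ref{symbols}}

\subsection{}
Define a map of differential algebras $A\to\gr\Pi_r$ by
\[
G=g,\quad K=\nu g^{-1}\quad(r=1),\qquad\qquad
G=g\binom1\gamma,\quad K=g^{-1}(\nu-\beta\gamma,\ \beta)\quad(r=2).
\]
It respects the gradings. These formulas can be solved for $g,\nu,\beta,\gamma$ once $G_1$ is inverted. Hence they identify $\gr\Pi_r$ with $A[G_1^{-1}]$, and the map is injective. From \eqref{subst} we find
\[
c=\nu,\qquad\tau=\nu g'/g+\delta_{r,2}\,\beta\gamma',\qquad\text{and}\qquad
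X=\begin{pmatrix}\nu-\beta\gamma&\beta\\ \gamma(\nu-\beta\gamma)&\beta\gamma\end{pmatrix}\ \text{ if } r=2.
\]

\subsection{}
We now go through the generators listed in Section \ref{gens}. The vector $\alpha$ lies in $F_1$ and has symbol $p\nu/2$. Hence $J$ and $T$ lie in $F_1$, with symbols
\[c\qquad\text{and}\qquad\tau-\tfrac{s+1}2\,c'.\]
If $r=2$, the currents $\mathsf e,\mathsf h,\mathsf f$ lie in $F_1$ and have symbols $X_{12}$, $X_{11}-X_{22}$ and $X_{21}$. The symbol of $\mathsf G_1$ is $G_1$.

Every monomial of $\Sigma_j$ contains at most $j$ modes of $\nu$, and the only term with exactly $j$ is $(-p\nu_{-1})^j/j!$. So, up to a nonzero scalar, the symbol of $\mathsf H_r$ is $\nu^{p-1}g^{-1}$ if $r=1$ and $\beta\nu^{p-1}g^{-1}$ if $r=2$. In both cases this is $c^sK_r=H_r$.

Suppose finally that $r=2$. Since $\mathsf f\in F_1$, the operator $\mathsf f_0$ preserves each $F_d$ and induces a derivation of $\gr\Pi_2$. We have $\mathsf f_0J=0$, $\mathsf f_0\mathsf e=-\mathsf h$ and $\mathsf f_0e^{\phi}=\gamma e^\phi$, so this derivation is given on $\nu,\beta,g$ by
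\[\nu\mapsto0,\qquad\beta\mapsto2\beta\gamma-\nu,\qquad g\mapsto\gamma g.\]
It sends $G_1$ to $G_2$ and $H_2$ to $-H_1$. Hence the symbols of $\mathsf G_2$ and $\mathsf H_1$ are nonzero multiples of $G_2$ and $H_1$.

In each case the $t$-degree of the symbol is the weight of the generator. Together the symbols generate the same differential algebra as $\tau$ and the entries of $X,G,H$, which is $A_s$. This proves Proposition \ref{symbols}, and with it Theorem \ref{main}.

\begin{thebibliography}{BLLPRR}

\bibitem[Ad]{Ad} D.~Adamovi\'c, \emph{A realization of certain modules for the $N=4$ superconformal algebra and the affine Lie algebra $A_2^{(1)}$}, Transform. Groups \textbf{21} (2016), 299--327.

\bibitem[ACGY]{ACGY} D.~Adamovi\'c, T.~Creutzig, N.~Genra and J.~Yang, \emph{The vertex algebras $\mathcal R^{(p)}$ and $\mathcal V^{(p)}$}, Comm. Math. Phys. \textbf{383} (2021), 1207--1241; arXiv:2001.08048.

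\bibitem[An]{An} G.~E.~Andrews, \emph{Hecke modular forms and the Kac--Peterson identities}, Trans. Amer. Math. Soc. \textbf{283} (1984), 451--458.

\bibitem[ABBST]{ABBST} G.~Andrews, A.~Banerjee, C.~Bhargava, R.~K.~Singh and R.~Tao, \emph{Argyres--Douglas theories, Macdonald indices and arc space of Zhu's $C_2$-algebra}, arXiv:2507.06294.

\bibitem[AD]{AD} T.~Arakawa and X.~Dai, \emph{Classical freeness of affine vertex algebras of $\mathfrak{sl}_2$ at boundary admissible levels}, arXiv:2609.33348.

\bibitem[BLLPRR]{BLLPRR} C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli and B.~C.~van Rees, \emph{Infinite chiral symmetry in four dimensions}, Comm. Math. Phys. \textbf{336} (2015), 1359--1433.

\bibitem[BMR]{BMR} C.~Beem, C.~Meneghelli and L.~Rastelli, \emph{Free field realizations from the Higgs branch}, arXiv:1903.07624.

\bibitem[BBCKL]{BBCKL} M.~Bennett, A.~Berenstein, V.~Chari, A.~Khoroshkin and S.~Loktev, \emph{Macdonald polynomials and BGG reciprocity for current algebras}, Selecta Math. (N.S.) \textbf{20} (2014), 585--607.

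\bibitem[BN]{BN} M.~Buican and T.~Nishinaka, \emph{Argyres--Douglas theories, the Macdonald index, and an RG inequality}, JHEP \textbf{02} (2016), 159; arXiv:1509.05402.

\bibitem[CRW]{CRW} T.~Creutzig, D.~Ridout and S.~Wood, \emph{Coset constructions of logarithmic $(1,p)$ models}, Lett. Math. Phys. \textbf{104} (2014), 553--583.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities}, Adv. Soviet Math. \textbf{16} (1993), 139--148.

\bibitem[FS]{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[GR]{GR} G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem[KLS]{KLS} M.~J.~Kang, C.~Lawrie and J.~Song, \emph{The index from a nonpoint and RG flows}, arXiv:2609.13374.

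\bibitem[So]{So} J.~Song, \emph{Macdonald index and chiral algebra}, JHEP \textbf{08} (2017), 044; arXiv:1612.08956.

\bibitem[WZ]{WZ} A.~Watanabe and R.-D.~Zhu, \emph{Testing Macdonald index as a refined character of chiral algebra}, arXiv:1909.04074.

\end{thebibliography}
\end{document}
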